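\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\val}{\operatorname{val}}

\title{DP-$4$-colorability of planar graphs without $4$-cycles adjacent to $7$-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
DP-coloring, or correspondence coloring, is an extension of list coloring due to Dvo\v{r}\'ak and Postle. Chen, Liu, Yu, Zhao and Zhou showed for $k=5$ and $k=6$ that a planar graph with no $4$-cycle adjacent to a $k$-cycle is DP-$4$-colorable. We prove this for $k=7$ and disprove it for every $k\ge9$, so that $k=8$ is the only value $k\geq5$ left open. In particular, all planar graphs without $7$-cycles are DP-$4$-colorable. The positive result comes from a stronger statement, in which two vertices of a face are pre-colored. That statement fails for every $k\ge8$.
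\end{abstract}

\maketitle

\section{Introduction}

All graphs are finite and simple, and $[k]=\{1,\dots,k\}$. A graph is {\em $k$-choosable} if it can be properly colored from any lists of $k$ colors assigned to its vertices. Planar graphs are $5$-choosable \cite{T} but need not be $4$-choosable \cite{V}, and much work has gone into finding conditions on cycles that make four colors enough. Many such conditions remain sufficient for the following more demanding notion of Dvo\v{r}\'ak and Postle \cite{DP}.

\begin{definition}
Let $L$ be a list assignment for a graph $G$. A {\em matching assignment} $\mathcal M$ specifies, for each edge $uv$, a matching $M_{uv}$ between $L(u)$ and $L(v)$. An {\em $\mathcal M$-coloring} chooses $\phi(v)\in L(v)$ for each vertex $v$ so that $(\phi(u),\phi(v))\notin M_{uv}$ for each edge $uv$. The graph $G$ is {\em DP-$k$-colorable} if an $\mathcal M$-coloring exists for every $\mathcal M$ whenever all lists have size $k$.
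\end{definition}

Matching equal colors shows that DP-$k$-colorable graphs are $k$-choosable. Kim and Ozeki \cite{KO} proved that planar graphs without $k$-cycles are DP-$4$-colorable for each $k\in\{3,4,5,6\}$. Call two cycles {\em adjacent} if they have an edge in common. The next theorem is due to Kim and X.~Yu \cite{KY} for $k=3$, and to Chen, Liu, G.~Yu, Zhao and Zhou \cite{CLYZZ} for $k=5,6$.

\begin{theorem}\label{known}
For $k\in\{3,5,6\}$, every planar graph with no $4$-cycle adjacent to a $k$-cycle is DP-$4$-colorable.
\end{theorem}

The other pairs of distinct lengths from $\{3,4,5,6\}$ are treated in \cite{LLNSY,LZ}, and further forbidden configurations in \cite{FHWW,LW}. Less is known for length $7$, where the octahedron can occur. Farzad \cite{F} proved that planar graphs without $7$-cycles are $4$-choosable. For DP-coloring, Kim, Liu and Yu \cite{KLY} had to exclude one more configuration, which they call a butterfly, and they explained why their method needs this.

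\begin{theorem}[\cite{KLY}]\label{butterfly}
Planar graphs with neither $7$-cycles nor butterflies are DP-$4$-colorable.
\end{theorem}

We remove the condition on butterflies, and we also allow $7$-cycles that share no edge with a $4$-cycle. We then show that Theorem~\ref{known} cannot be extended much further.

\begin{theorem}\label{main1}
Every planar graph with no $4$-cycle adjacent to a $7$-cycle is DP-$4$-colorable.
\end{theorem}

\begin{theorem}\label{main2}
For every $N\ge9$, there is a planar graph that has no cycle of any length from $9$ to $N$ and is not DP-$4$-colorable.
\end{theorem}

Theorem~\ref{main1} also gives a class of $4$-choosable graphs larger than Farzad's. Together with the earlier results, the two theorems yield the following.

\begin{corollary}
Let $k\ge3$ and $k\ne8$. All planar graphs without $k$-cycles are DP-$4$-colorable if and only if $k\le7$. If also $k\neq4$, then all planar graphs with no $4$-cycle adjacent to a $k$-cycle are DP-$4$-colorable if and only if $k\le7$.
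\end{corollary}

We have not been able to decide the case $k=8$. The case of two adjacent $4$-cycles is a conjecture of \cite{KLY}, which we do not address.

The proof of Theorem~\ref{main1} is by discharging. Its hardest configurations are the ``special clusters'' of \cite{KLY}, which we call gadgets, and Lemma~\ref{triples}(a) is essentially in that paper. Our rule for $5$-faces adapts the sources and sinks of Borodin and Ivanova \cite{BI}; see also \cite{LW}. The main new step is Lemma~\ref{count}, which balances the charge of all gadgets at once by means of reducible configurations of unbounded size.

Section~\ref{sec:prem} contains notation and preliminary lemmas. Theorems~\ref{main1} and~\ref{main2} are proved in Sections~\ref{proof1} and~\ref{proof2}.

\section{Preliminaries}\label{sec:prem}

Unless stated otherwise, all lists equal $[4]$ and a {\em coloring} is an $\mathcal M$-coloring. We may assume that all matchings are perfect. A color of $u$ {\em excludes} the color matched to it at each neighbor, and a color not excluded by any colored neighbor is {\em available}. An edge is {\em straight} if it matches equal colors. The edges of any tree can be made straight by renaming colors \cite{DP}. A $k$-vertex is a vertex of degree $k$, and $d(f)$ is the length of a face $f$. We use the following case of a theorem of Bernshteyn, Kostochka and Pron.

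\begin{lemma}[\cite{BKP}]\label{brooks}
Let $H$ be a $2$-connected graph that is neither complete nor a cycle. If $|L(v)|\ge d_H(v)$ for all $v$, then $H$ has an $\mathcal M$-coloring for every matching assignment $\mathcal M$.
\end{lemma}

Consider the graph formed by a $3$-cycle $xyz$, three more vertices $a,b,c$, and the edges $ay,az,bz,bx,cx,cy$. A triple of colors for $(a,b,c)$ is {\em bad} if it does not extend to $x,y,z$.

\begin{lemma}\label{triples}
\begin{enumerate}[(a)]
\item Two distinct bad triples agree in at most one coordinate.
\item Each of $a,b,c$ has at most one color that occurs in more than one bad triple.
\end{enumerate}
\end{lemma}

\begin{proof}
Make $xy,xz,ay,bz,cx$ straight. Let the matchings from $a$ to $z$, from $b$ to $x$ and from $c$ to $y$ be the permutations $\alpha,\beta,\gamma$. Suppose that $(i,j,l)$ is bad. Each of $x,y,z$ has exactly two available colors, since a vertex with three could be colored last. If a color is available at $x$ but not at $y$, we can give it to $x$ and then color $z$ and $y$. So $x$ and $y$ have the same available colors, and similarly so do $x$ and $z$. Hence
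\[
\{\alpha(i),j\}=\{\beta(j),l\}=\{\gamma(l),i\}
\]
is a set $S$ of size two. Any two of $i,j,l$ determine $S$, and then the third. This proves (a).

By cyclic symmetry, it suffices to prove (b) for $c$. Fix $l$. If $\gamma(l)\ne l$, then $S=\{l,\gamma(l)\}$ determines $i$ and $j$. Otherwise $S=\{l,i\}$ and $\beta(j)=i$. Then either $j=i$ and $\alpha(i)=l$, or $j=l$ and $\alpha(i)=i$, and each alternative gives at most one triple. So if $l$ occurs in two bad triples, there are colors $s,r\ne l$ with
\[
\alpha(s)=l,\qquad \beta(s)=s,\qquad \beta(l)=r,\qquad \alpha(r)=r.
\]
Here $l$ is moved by both $\alpha$ and $\beta$, while $s$ is moved only by $\alpha$ and $r$ only by $\beta$. A second such color $l'$ would give six distinct colors $l,l',s,s',r,r'$, which is impossible.
\end{proof}

Let $\mathcal G$ be the class of plane graphs with no $4$-cycle adjacent to a $7$-cycle. A {\em counterexample} consists of a graph $G\in\mathcal G$ with a matching assignment, a set $R$ of at most two vertices on a common face, and a coloring of $G[R]$ that does not extend to $G$. Until the end of Section~\ref{proof1}, we suppose that one exists and choose it with $|V(G)|$ minimum.

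A vertex outside $R$ has degree at least $4$, since otherwise it could be colored last. So $|V(G)|\ge5$. By pre-coloring more vertices and deleting an edge if necessary, we may assume that $R$ consists of two nonadjacent vertices, called the {\em roots}. Let $G^+$ be obtained by joining the roots by an edge $e_0$ inside their common face. From now on, degrees and faces refer to $G^+$. A vertex is {\em major} if it is a root or has degree at least $5$. All other vertices have degree $4$ and are {\em minor}.

\begin{lemma}\label{basic}
\begin{enumerate}[(a)]
\item $G^+$ is $3$-connected.
\item If a set of minor vertices induces a $2$-connected graph, then this graph is complete or a cycle.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be a minimum vertex cut of $G^+$, and suppose that $|X|\le2$. Some component $Y$ of $G^+-X$ contains no root. Another component has a neighbor of every vertex of $X$, so $X$ lies on one face of $G[X\cup Y]$. By minimality, we can extend the pre-coloring to $G-Y$, and then extend the coloring of $X$ to $G[X\cup Y]$. This contradiction proves (a). If (b) fails for some set, color the rest of $G$ by minimality and apply Lemma~\ref{brooks}.
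\end{proof}

The two faces containing $e_0$ are {\em outer}, and all others are {\em inner}. A {\em $k$-face} is an inner face of length $k$, and a {\em triangle} is a $3$-face. A face is {\em small} if it is a triangle or a $4$-face. It is {\em large} if it is outer or has length at least $8$. Two faces are {\em adjacent} if they share an edge. We use the following consequences of Lemma~\ref{basic}(a) throughout.
\begin{enumerate}[(F1)]
\item Every face is bounded by an induced cycle.
\item Two faces with two common vertices meet in exactly one edge, which joins these vertices.
\item A $3$-vertex is a root, and so lies on only one inner face.
\end{enumerate}

An edge is {\em marked} if it lies on a $4$-cycle of $G$. Thus {\em no $7$-cycle of $G$ contains a marked edge}.

Let $s(v)$ be the number of faces at a vertex $v$ that are not small. If $s(v)\ge1$, these faces cut the cyclic sequence of faces at $v$ into $s(v)$ {\em sectors}, each of which is a maximal, possibly empty, run of small faces. The two faces bounding a sector are its {\em flanks}. A sector $\sigma$ with $|\sigma|$ faces contains $|\sigma|+1$ edges at $v$, and each edge at $v$ is in exactly one sector. We write $T$ for a triangle and $Q$ for a $4$-face when describing runs.

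\begin{lemma}\label{fan}
Give each inner face $f$ the weight $d(f)-2$.
\begin{enumerate}[(a)]
\item Suppose that some consecutive inner faces at a vertex, not comprising all its faces, have total weight $5$. Then their union is bounded by a $7$-cycle, none of them is a $4$-face, and no two of them are adjacent triangles.
\item A $5$-face is adjacent neither to a $4$-face, nor to a triangle that is adjacent to another triangle.
\item Up to reversal, a sector containing both kinds of small face is $TQ$, $TTQ$, $TQT$ or $QTTQ$. If $s(v)=0$ and $v$ lies on both kinds, then $v$ is a $4$-vertex on three triangles.
\end{enumerate}
\end{lemma}

\begin{proof}
By (F2), the union in (a) is bounded by a $7$-cycle. A $4$-face, or two adjacent triangles, would put a marked edge on this cycle. Part (b) follows from (a) and (F3). By (a), none of the runs $TQQ$, $QTQ$, $TTTQ$, $TTQT$ occurs unless it comprises all faces at the vertex. Extending a run $TQ$ in both directions now gives (c).
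\end{proof}

\section{Proof of Theorem~\ref{main1}}\label{proof1}

We show that the counterexample chosen in Section~\ref{sec:prem} does not exist. This proves the following strengthening of Theorem~\ref{main1}.

\begin{theorem}\label{strong}
Let $G\in\mathcal G$, and let $R$ be a set of at most two vertices on a common face. Then every DP-$4$-coloring of $G[R]$ extends to $G$.
\end{theorem}

A vertex is {\em heavy} if it is a $4$-vertex on at least three triangles, or a $5$-vertex on five triangles. Roots are not heavy. A {\em rim edge} of a heavy vertex $x$ is the edge opposite $x$ in a triangle at $x$. A {\em rim face} of $x$ contains a rim edge but not $x$, and an {\em ear} of $x$ is a rim face that is a triangle. The {\em tip} of an ear is its vertex off the rim edge.

\begin{lemma}\label{heavy4}
Let $x$ be a heavy $4$-vertex with neighbors $u_1,\dots,u_4$, triangles $xu_1u_2$, $xu_2u_3$, $xu_3u_4$, and fourth face $f_x$.
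\begin{enumerate}[(a)]
\item The face $f_x$ is small or large.
\item An inner rim face of $x$ contains only two neighbors of $x$. Every rim face is an ear or is large.
\item All ears of $x$ have the same tip. If $f_x$ is a $4$-face, this tip lies on $f_x$.
\item If two rim edges at $u_i$ both lie on ears, then $u_i$ is a heavy $4$-vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
All edges of the triangles at $x$ are marked. If $f_x$ were a $5$-, $6$- or $7$-face, then together with two, one or none of these triangles it would give a $7$-cycle through a marked edge. This proves (a).

Let $g$ be an inner rim face on $u_iu_{i+1}$, with indices modulo $4$. If $g$ contains $u_{i+2}$, then by (F2) it shares the edge $u_{i+1}u_{i+2}$ with a face at $x$. Then $u_{i+1}$ is a $3$-vertex, contrary to (F3). Similarly $u_{i-1}$ is not on $g$. The triangles at $x$ contain paths from $u_i$ to $u_{i+1}$ of each of the lengths $1,2,3,4$. Hence $d(g)\notin\{4,5,6,7\}$, proving (b).

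Any two rim edges lie on a $5$-cycle with vertex set $\{x,u_1,\dots,u_4\}$, and two ears with different tips would extend it to a $7$-cycle. If $f_x=xu_4wu_1$, then each rim edge lies on one of the $6$-cycles $u_1u_2u_3xu_4w$ and $u_4u_3u_2xu_1w$, so each tip equals $w$. This proves (c). In (d) the two ears have the same tip, so they and two triangles at $x$ are all the faces at $u_i$.
\end{proof}

\begin{lemma}\label{heavy5}
A heavy $5$-vertex has at most one ear, and its other rim faces are large. It has no heavy neighbor.
\end{lemma}

\begin{proof}
Let $x$ be such a vertex, with neighbors $u_1,\dots,u_5$ in cyclic order. All edges of this wheel are marked. Let $g$ be an inner rim face on $u_1u_2$ with $d(g)\le7$. As above, $g$ contains neither $u_3$ nor $u_5$. The wheel has paths from $u_1$ to $u_2$ of all lengths from $1$ to $5$, so $g$ must contain $u_4$. The wheel also has paths of all lengths from $2$ to $5$ joining $u_4$ to each of $u_1$ and $u_2$. So both arcs of $g-u_1u_2$ from $u_4$ have length $1$, and $g=u_1u_2u_4$. Two such ears would require crossing chords.

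Thus every $u_i$ lies on a large face and is not a heavy $5$-vertex. If $u_i$ were a heavy $4$-vertex, Lemma~\ref{heavy4}(d) applied to $u_i$ would give $d(x)=4$.
\end{proof}

A {\em core} is the vertex set of a component of the subgraph induced by the heavy vertices. The {\em triangles of} a core are those containing one of its vertices.

\begin{lemma}\label{cores}
Let $x$ and $y$ be adjacent vertices of a core $X$. Then $xy$ lies on two triangles $xyp$ and $xyq$, and the remaining neighbors $s$ of $x$ and $t$ of $y$ are distinct. Up to exchanging $p$ and $q$, one of the following holds:
\begin{enumerate}[(i)]
\item $X=\{x,y\}$;
\item $X=\{x,y,p\}$, the neighbors of $p$ are $x,y,s,t$, and each of $q,s,t$ is major.
\end{enumerate}
In both cases, a face adjacent to a triangle of $X$ is either a triangle of $X$ or large.
\end{lemma}

\begin{proof}
By Lemma~\ref{heavy5}, all vertices of $X$ are $4$-vertices. Suppose that $xy$ lies on a face $f$ that is not a triangle. Then $d(f)\ge4$, since $x$ and $y$ are not roots. Let the neighbors of $x$ be $y,c,x_1,x_0$ and those of $y$ be $x,c,y_1,y_0$ in order, with $x_0$ and $y_0$ on $f$. Then $x_0\neq y_0$. By Lemma~\ref{heavy4}(b), $y_1$ is not adjacent to $x$ and $x_1$ is not adjacent to $y$. So $xx_0x_1cy_1y_0y$ is a $7$-cycle with a marked edge, a contradiction. Thus $p,q,s,t$ are defined.

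One of $ypt$ and $yqt$ is a triangle, and hence an ear of $x$. By Lemma~\ref{heavy4}, $t\ne s$ and all ears of $x$ have tip $t$. If $x$ lies on a $4$-face, this face contains $t$; say it is $xstp$. Then (F1) shows that $ypt$ bounds a face, so $p$ is a $3$-vertex, contrary to (F3). Hence every face at $x$ is a triangle or large.

Suppose that $x$ has an ear not containing $y$; say it is $spt$. Then $ypt$ is a triangle by (F1), and $p$ is heavy by Lemma~\ref{heavy4}(d). So every ear of $x$ is a triangle of $X$. Since $x$ was an arbitrary vertex of $X$, the last assertion follows from Lemma~\ref{heavy4}(b).

If neither $p$ nor $q$ is heavy, then the triangles at $x$ that contain $s$ form a run of at most two triangles between large faces. So $s$ is not heavy, and neither is $t$. This gives (i). Now let $p$ be heavy. Each of $px$ and $py$ lies on two triangles, so the neighbors of $p$ are $x,y,s,t$. Each of $q,s,t$ induces with $X'=\{x,y,p\}$ a copy of $K_4$ minus an edge, and so is major by Lemma~\ref{basic}(b). By Lemma~\ref{heavy5} none of them is heavy, so $X=X'$.
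\end{proof}

Two non-root vertices form an {\em exceptional pair} if both outer faces have length $3$ and each contains one of the two. There is at most one exceptional pair.

\begin{lemma}\label{neighbor}
Let $x$ be heavy, and let $v$ be a neighbor that is not heavy, such that $vx$ lies on two triangles.
\begin{enumerate}[(a)]
\item These two triangles form one end of a sector $\sigma$ at $v$, and the flank at this end is large. If $|\sigma|=2$, then both flanks are large.
\item If $d(x)=4$, then $\sigma$ consists of triangles, and $s(v)\ge2$ unless $\{x,v\}$ is an exceptional pair.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Lemmas~\ref{heavy4}(b),(d) and~\ref{heavy5}. Let $d(x)=4$. If $|\sigma|\ge3$, then $\sigma$ begins with three triangles, so by Lemma~\ref{fan}(a) it consists of three or four triangles.

Suppose that $s(v)=1$. Then $v$ is neither a root nor heavy, so $d(v)=5$. Let its neighbors be $p_1,x,p_3,p_4,p_5$ in order, with $p_1vp_5$ on the large face $g$. Let $t$ be the neighbor of $x$ other than $v,p_1,p_3$. One of $xp_1t$ and $xp_3t$ is a triangle. The $6$-cycle $vp_1xp_3p_4p_5$ cannot be extended to a $7$-cycle, so $t\in\{p_4,p_5\}$. Since $p_4$ is the tip of an ear of $x$, we have $t=p_5$. Now $g$ shares $p_1$ and $p_5$ with a face at $x$. By (F1) and (F2), both faces contain the edge $p_1p_5$ and have length $3$. As $g$ is large, $p_1p_5=e_0$.
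\end{proof}

A $4$-vertex $x$ is {\em needy} if it lies on one $4$-face and at least two triangles. A neighbor $a$ is a {\em donor} of $x$ if $xa$ lies on both the $4$-face and a triangle. A needy vertex has one or two donors. If it has only one, then its two triangles are adjacent.

\begin{lemma}\label{donor}
If a needy vertex $x$ has a needy donor $a$, then $\{x,a\}$ is an exceptional pair and $x$ has two donors.
\end{lemma}

\begin{proof}
Let $xawb$ be the $4$-face and $xac$ the triangle on $xa$. Let $z$ and $z'$ be the remaining neighbors of $x$ and $a$. By (F1), neither lies on the $5$-cycle $xcawb$. One of $xcz,xbz$ is a triangle, and so is one of $acz',awz'$. If $z\ne z'$, we obtain a $7$-cycle through the marked edge $wb$. So $z=z'$. The faces containing the paths $czx$ and $cza$, or equivalently the corners $cxz$ and $caz$, are then forced as follows: the faces at these two corners share $c$ and $z$, so by (F1) and (F2) both have length $3$ and contain the edge $cz$. Hence $d(c)=3$, and both faces are outer by (F3). Therefore $xbz$ is a triangle, and $b$ is a second donor.
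\end{proof}

A $5$-face is {\em poor} if it is adjacent to at least four triangles. A {\em sink} is a poor face with no major vertex. If a triangle is adjacent to a sink, its vertex off the sink is a {\em source through} this triangle.

\begin{lemma}\label{poor}
A triangle adjacent to a poor face is adjacent to no small face. Every source is major.
\end{lemma}

\begin{proof}
Let $g$ be a triangle adjacent to a poor face $f$. By Lemma~\ref{fan}(b), $g$ is adjacent to no triangle. There is a triangle $g'$ such that $g,f,g'$ are consecutive at a vertex of $f$. By Lemma~\ref{fan}(a), their union is bounded by a $7$-cycle, which contains both edges of $g$ off $f$. These edges are therefore unmarked, so $g$ is adjacent to no $4$-face. The second assertion follows from Lemma~\ref{basic}(b).
\end{proof}

A core $K$ with three vertices is a {\em gadget}, and its three neighbors are its {\em terminals}. Lemma~\ref{triples} applies to it. The edges of $G$ between its terminals are its {\em base edges}, and $j(K)$ is their number. By (F1) and Lemma~\ref{cores}, exactly $j(K)$ vertices of $K$ lie on four triangles, and the others lie on three triangles and a large face.

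For a terminal $v$, let $e_K(v)$ be one more than the number of base edges of $K$ at $v$. Thus
\begin{equation}\label{esum}
\sum_v e_K(v)=2j(K)+3.
\end{equation}
The triangles of $K$ at $v$ form a sector with $e_K(v)$ faces and large flanks, called a {\em gadget sector}. Since $v$ is major and $e_K(v)\le3$, we have $s(v)\ge2$.

If $v$ is not a root, let $\kappa_K(v)$ count the other gadgets with terminal $v$, together with the edges at $v$ that neither are base edges of $K$ nor end in a gadget. Then
\begin{equation}\label{mindeg}
e_K(v)+\kappa_K(v)\ge4.
\end{equation}
Indeed, delete $v$ and the gadgets with terminal $v$, and color the rest by minimality. By Lemma~\ref{triples}(a), each of these gadgets forbids at most one color at $v$. So at most $e_K(v)+\kappa_K(v)$ colors are forbidden in all, and any other color would extend to $G$. Put
\[
\theta_K(v)=\min\{\kappa_K(v),3\}-2\ \text{ if $v$ is not a root},\qquad \theta_K(v)=1\ \text{ if $v$ is a root}.
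\]

A {\em link} is a non-root vertex with exactly two sectors, both of them gadget sectors. If $v$ is a non-root terminal of two gadgets $K$ and $K'$, then $\kappa_K(v)\ge e_{K'}(v)$, with equality exactly when $v$ is a link. For a set $A$ of gadgets, an {\em $A$-link} is a link whose two gadgets both belong to $A$. Define
\[
\val(A)=\sum_{K\in A}\Big(j(K)-2+\sum_{v}\theta_K(v)\Big),
\]
where $v$ runs over the terminals of $K$ that are not $A$-links.

\begin{lemma}\label{count}
Every set $A$ of gadgets satisfies $\val(A)\ge0$.
\end{lemma}

\begin{proof}
Let $A$ be a minimal set with $\val(A)<0$. We will color $G$. For $K\in B\subseteq A$ and a terminal $v$ of $K$, put
\[
z_B(K,v)=\begin{cases}
\theta_K(v)+e_K(v)-2&\text{if $v$ is not an $A$-link},\\
e_K(v)-2&\text{if $v$ is a $B$-link},\\
0&\text{if $v$ links $K$ to a gadget of $A\setminus B$}.
\end{cases}
\]
The first of these values is nonnegative by \eqref{mindeg}. If $v$ links $K$ to $K'$, then $\theta_{K'}(v)=e_K(v)-2$. Hence \eqref{esum} gives
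\[
\val(A)-\val(A\setminus B)=\sum_{K\in B}\Big(1-j(K)+\sum_v z_B(K,v)\Big).
\]
For nonempty $B$, the left side is negative by minimality. So some $K\in B$ satisfies
\begin{equation}\label{low}
\sum_v z_B(K,v)\le j(K)-2.
\end{equation}

First take $B=\{K\}$. This shows that $j(K)\ge2$ for every $K\in A$. Therefore $e_K(v)\ge2$ for every terminal $v$, and all the numbers $z_B(K,v)$ are nonnegative. Call a terminal {\em private} if it is not an $A$-link. A private terminal with $\theta_K(v)=1$ would contribute $e_K(v)-1\ge j(K)-1$ to \eqref{low}. So a private terminal is not a root and has $\kappa_K(v)\le2$. It follows that it is a terminal of only one gadget of $A$.

Next, number the gadgets of $A$ as $K_1,\dots,K_m$ so that $K_i$ satisfies \eqref{low} with $B=\{K_i,\dots,K_m\}$. A terminal of $K_i$ is {\em old} for $K_i$ if it links $K_i$ to some $K_l$ with $l>i$. Each $A$-link is old for one of its two gadgets. For $K=K_i$, inequality \eqref{low} says the following.
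\begin{itemize}
\item If $j(K)=3$, then at most one terminal is old, or is private with $\kappa_K=2$. Put this terminal first, if it exists.
\item If $j(K)=2$, then the terminal on both base edges is not old, and has $\kappa_K=1$ if it is private. Put this terminal last.
\end{itemize}
Let $U$ be the set of all terminals of gadgets in $A$. Order $U$ by listing, for $i=m,m-1,\dots,1$, the terminals of $K_i$ that are not old, respecting these requirements. The old terminals of $K_i$ have already been listed, so the requirements hold in the resulting order.

Delete $U$ and all gadgets with a terminal in $U$, and color the rest of $G$ by minimality. Then color $U$ in order, avoiding excluded colors and avoiding bad triples as follows.

For a gadget outside $A$, its last terminal avoids at most one color, by Lemma~\ref{triples}(a). For $K\in A$, the first terminal avoids the color, if any, that occurs in more than one bad triple; see Lemma~\ref{triples}(b). At most one bad triple then remains possible, and the second terminal avoids its color in that triple. Counting also the base edges, the numbers of colors that $K$ forbids at its three terminals are at most
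\[
1,2,2\quad\text{if }j(K)=3,\qquad\qquad 1,1,2\quad\text{if }j(K)=2.
\]
A terminal with bound $2$ is not old for $K$, and has $\kappa_K=1$ if it is private. So at most $1+2$ colors are forbidden at an $A$-link. At a private terminal $v$, everything other than $K$ forbids at most $\kappa_K(v)\le2$ colors, and the total is again at most $3$.

Thus all of $U$ can be colored. No bad triple occurs, so the coloring extends to the deleted gadgets, a contradiction.
\end{proof}

We now turn to the discharging. Let $\mu(v)=2d(v)-6$ for each vertex and $\mu(f)=d(f)-6$ for each face of $G^+$. By Euler's formula, these charges sum to $-12$. The final charge $\mu^*$ is obtained by the following rules.

\begin{enumerate}[(R1)]
\item Each vertex gives $1$ to each incident triangle and $\frac12$ to each incident $4$-face. Each large face gives $\frac14$ to each incident vertex.
\item If an edge lies on no small face, each of its ends gives $\frac14$ to each $5$-face containing the edge.
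\item If $x$ is needy, each donor of $x$ that is not needy gives it $\frac12$ if $x$ has one donor, and $\frac14$ if $x$ has two.
\item Let $s(v)\ge2$, and let $\sigma$ be a sector at $v$ consisting of triangles. If $\sigma$ is a single triangle of a two-vertex core, then $v$ gives $\frac14$ to that core. If $x$ is in a core with at most two vertices and $vx$ lies on two triangles of $\sigma$, then $v$ gives $x$ the amount $\frac12$ if $|\sigma|=2$, and $\frac34$ if $|\sigma|\ge3$.
\item A terminal $v$ of a gadget $K$ gives $K$ the amount $e_K(v)-\frac34$ if $v$ is a link, and $e_K(v)-\frac34+\frac34\theta_K(v)$ otherwise.
\item A source gives $\frac14$ to its sink through the corresponding triangle. A poor face that is not a sink receives a total of $\frac12$ if it is adjacent to four triangles, and $1$ if it is adjacent to five, in equal parts from its major vertices.
\end{enumerate}

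We show that the cores have nonnegative total charge, and that $\mu^*\geq0$ for every inner face and for every vertex that is neither heavy nor a root.

\medskip
\noindent{\bf Inner faces.} Small faces end with charge $0$. A $5$-face adjacent to $i$ triangles receives $\frac12(5-i)$ by (R2) and Lemma~\ref{fan}(b). This suffices if $i\le3$, and otherwise (R6) supplies the rest. The $6$- and $7$-faces give nothing. A large inner face ends with $\frac34d(f)-6\ge0$.

\medskip
\noindent{\bf Cores.} Heavy vertices give charge only by (R1). After (R1), a heavy $5$-vertex has charge $-1$. A heavy $4$-vertex has charge $-2$, $-\frac32$ or $-\frac34$ when its fourth face is a triangle, a $4$-face or large, respectively.

A heavy $5$-vertex receives $\frac12$ from at least three neighbors, by Lemma~\ref{heavy5} and (R4).

Let a $4$-vertex $x$ form a core by itself, with notation as in Lemma~\ref{heavy4}. We use Lemma~\ref{neighbor}. If $f_x$ is a triangle, then $x$ receives at least $\frac12$ from each neighbor. If $f_x$ is a $4$-face, then $x$ receives at least $\frac12$ from each of $u_2,u_3$, and by Lemma~\ref{donor} it receives $\frac14$ from each of $u_1,u_4$. If $f_x$ is large, then $x$ receives at least $\frac12$ from each of $u_2,u_3$, unless one of them, say $u_2$, has $s(u_2)=1$ and forms an exceptional pair with $x$. In that case $u_1$ and $u_4$ are the roots, and $u_2u_3$ lies on an ear. Then $u_3$ gives $\frac34$. In every case $\mu^*(x)\ge0$.

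Let $X=\{x,y\}$ be a core, with notation as in Lemma~\ref{cores}. At each of $p,q,s,t$, the triangles of $X$ form a sector with one, two or three faces. None of these vertices is heavy, so each has at least two sectors, and by (R4) it gives $X$ the amount $\frac14$, $\frac12$ or $\frac32$, respectively. Up to symmetry, the possibilities are as follows.
\[
\begin{array}{c|c|c|c}
\text{triangles at }x,y&\text{sector sizes at }p,q,s,t&\text{needed}&\text{received}\\ \hline
4,4&3,3,2,2&4&4\\
4,3&3,2,2,1&11/4&11/4\\
3,3&2,2,1,1&3/2&3/2\\
3,3&3,1,1,1&3/2&9/4
\end{array}
\]

A gadget $K$ with $j=j(K)$ has charge $-2j-\frac34(3-j)$ after (R1). By (R5) and \eqref{esum}, it ends with $\frac34\big(j-2+\sum_v\theta_K(v)\big)$, where $v$ runs over its terminals that are not links. The sum over all gadgets is nonnegative by Lemma~\ref{count}.

\medskip
\noindent{\bf Vertices with $s(v)\le1$ that are not heavy.} Such a vertex is not a root, and gives charge only by (R1) and (R3).

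If $v$ is needy, then it gives $\frac52$ by (R1) and nothing else. It receives $\frac12$ from its donors, except in the situation of Lemma~\ref{donor}. There it receives $\frac14$ from its other donor and $\frac14$ from an outer face. So $\mu^*(v)\ge0$.

Suppose that $v$ is not needy. If it lies on both kinds of small face, then by Lemma~\ref{fan}(c) it is a $5$-vertex with sector $QTTQ$, and $\mu^*(v)\ge4-3-1=0$. If it lies on no triangle, then $\mu^*(v)\ge\frac32d(v)-6\ge0$. If it lies on no $4$-face, then it has at most $2d(v)-6$ triangles because it is not heavy, so again $\mu^*(v)\ge0$.

\medskip
\noindent{\bf Vertices with $s(v)\ge2$.} Call the amount that $v$ gives by (R6) to a poor face containing $v$ a {\em corner payment}. Every other amount given by $v$ belongs to a sector, namely the one containing the relevant edge or small face. For a sector $\sigma$, let $n_5$ and $n_L$ be the numbers of its flanks that are $5$-faces and large faces. Let $\nu(\sigma)$ be $2(|\sigma|+1)+\frac18n_L$ minus the amounts that belong to $\sigma$. Then
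\[
\mu^*(v)=\sum_\sigma\nu(\sigma)-6-(\text{corner payments}).
\]
We claim the following bounds.
\begin{enumerate}[(V1)]
\item An empty sector has $\nu=2-\frac14n_5+\frac18n_L\ge\frac32$.
\item A gadget sector has $\nu=3$ at a link, and $\nu=3-\frac34\theta_K(v)\ge\frac94$ otherwise.
\item Any other sector with one face has $\nu\ge3$, unless $v$ is a source through it. In that case $\nu=\frac{11}4+\frac18n_L$.
\item Any other sector has $\nu\ge4+\frac14n_5-\frac18n_L\ge\frac{15}4$.
\end{enumerate}
The first three follow directly from the rules. For (V3), note that a single triangle paying by (R4) has large flanks, by Lemma~\ref{cores}.

For (V4), suppose first that $\sigma$ has only one kind of face, so that $n_5=0$ by Lemma~\ref{fan}(b). If $\sigma$ pays nothing by (R4), then $\nu\ge4$. Otherwise, by Lemma~\ref{neighbor}(a), it makes at most two such payments, and $n_L=2$ if it makes two or if $|\sigma|=2$. So $\nu$ is at least $4+\frac14-\frac12$ if $|\sigma|=2$. If $|\sigma|\ge3$, it is at least $5-\frac34$ after one payment and $5+\frac14-\frac32$ after two.

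Suppose next that $\sigma$ has both kinds of face. The sectors $TTQ$, $TQT$ and $QTTQ$ pay at most $1$ by (R3), so they have $\nu\ge\frac92$. A sector $TQ$ has $n_5\le1$, and has $\nu\ge\frac{17}4$ unless it pays $\frac12$. In that case $\nu\geq4$, and its triangle is adjacent to another triangle, so $n_5=0$. This proves (V4).

By Lemma~\ref{poor}, each of the two sectors beside a poor face is empty or a single triangle, and they are not both empty. A corner payment is at most $1$, and it satisfies two further bounds.
\begin{enumerate}[(C1)]
\item The corner payments on the two sides of an empty sector total at most $\frac12$.
\item If $v$ is a source through a triangle, each corner payment beside this triangle is at most $\frac12$.
\end{enumerate}
For (C1), let $vu$ be the edge of the empty sector. A poor face containing $vu$ needs only $\frac12$. If both faces on $vu$ are poor, then each has a neighboring triangle at $u$, and these triangles are distinct and nonadjacent. So $u$ is major, and $v$ pays at most $\frac14$ to each face.

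For (C2), let $g$ be a poor face sharing the edge $vu$ with the triangle. The vertex $u$ is on the sink and is minor, so its fourth face $h$ is adjacent to both the sink and $g$. If $h$ is not a triangle, then $g$ needs only $\frac12$. If $h$ is a triangle, then the source through $h$ is a second major vertex of $g$.

Divide each corner payment equally among the one or two triangle sectors beside it. Each share is at most $\frac12$, so
\begin{equation}\label{keep}
\text{every sector keeps at least $\tfrac32$ after the corner payments.}
\end{equation}
Now let $v$ be a vertex other than a root. If $s(v)\ge4$, then $\mu^*(v)\ge0$ by \eqref{keep}. Two cases remain.

\smallskip
\textbf{Case 1:} $s(v)=3$.

If no sector is empty, then a single triangle keeps at least $\min\{3-1,\frac{11}4-\frac12\}=2$ by (C2), and the other sectors keep at least $\frac94$.

Suppose that exactly one sector is empty. If both others are gadget sectors, then all three have $\nu\ge\frac94$ and there is no corner payment. Otherwise, the empty sector has at least $1$ left after the two payments in (C1). The other two sectors have at least $5$ left after the payment between them. Indeed, they have at least $\frac94+\frac{11}4$ if there is no such payment, and at least $\min\{6-1,\frac{11}2-\frac12\}$ if there is one.

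Suppose that two sectors are empty. If the third is a single triangle, then $v$ is minor. So in any case $v$ gives nothing by (R6). The third sector has $\nu\ge3$, since $\kappa_K(v)=2$ if it is a gadget sector. Thus the total is at least $6$ in each subcase.

\smallskip
\textbf{Case 2:} $s(v)=2$.

There is no corner payment, since one would require $d(v)\le4$. The two sectors have the same flanks.

If one sector is empty, the other has at least two faces. If that other sector is not a gadget sector, then (V1) and (V4) sum to at least $6$. If it is, then $\theta_K(v)=-1$ and the sum is $\frac94+\frac{15}4$.

Suppose that neither sector is empty. A link has sum $3+3$. If there is exactly one gadget sector and the other sector has at least two faces, the sum is at least $\frac94+\frac{15}4$. If the other sector has one face, then $\theta_K(v)=0$ and both flanks are large, so the sum is at least $3+3$. If there is no gadget sector, both values are at least $3$ unless $v$ is a source through a sector with one face. Then $d(v)\ge5$, and the sum is at least $\frac{11}4+\frac{15}4$. Hence $\mu^*(v)\ge0$.

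\medskip
\noindent{\bf Roots and outer faces.} At a root $r$, the edge $e_0$ forms an empty sector with $\nu=\frac94$. If $s(r)\ge3$, then $\mu^*(r)\ge\frac94+3-6=-\frac34$ by \eqref{keep}. If $s(r)=2$, then the other sector is nonempty and has large flanks, so $\mu^*(r)\ge\frac94+\frac94-6=-\frac32$. An outer face $f$ ends with $\frac34d(f)-6\ge-\frac{15}4$. The total final charge is therefore at least
\[
-2\cdot\tfrac32-2\cdot\tfrac{15}4=-\tfrac{21}2>-12.
\]
This contradiction proves Theorem~\ref{strong}.

\begin{proof}[{\bf Proof of Theorem~\ref{main1} using Theorem~\ref{strong}}]
Embed the graph in the plane and take $R=\emptyset$.
\end{proof}

\section{Proof of Theorem~\ref{main2}}\label{proof2}

We first build a graph on eight vertices that passes a forced color along an edge. Start with the graph of Lemma~\ref{triples} and add the edges $ab,ac,bc$, obtaining an octahedron. Put a vertex $u$ in the face $abc$ and join it to $a,b,c$. Then put a vertex $v$ in the face $uab$ and join it to $u,a,b$. Call this plane graph $J$.

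\begin{lemma}\label{force}
There is a matching assignment for $J$ such that every coloring $\phi$ with $\phi(v)=1$ has $\phi(u)=1$.
\end{lemma}

\begin{proof}
Let $xy,yz,zx,ay,bz,cx$ be straight. Let the matchings from $a$ to $z$, from $b$ to $x$ and from $c$ to $y$ be the permutations $(1\,2)$, $(2\,3)$ and $(1\,3\,4)$. Each of the triples
\begin{equation}\label{bad}
(1,1,2),\qquad(3,2,2),\qquad(3,4,3),\qquad(4,1,4)
\end{equation}
on $(a,b,c)$ excludes the same two colors at each of $x,y,z$, namely $\{1,2\}$, $\{2,3\}$, $\{3,4\}$ and $\{1,4\}$, respectively. So these triples are bad. Choose the other matchings to contain the following pairs, where $ij$ stands for $(i,j)$.
\[
\begin{array}{lll}
M_{ab}:\ 14,\ 31,\ 42\qquad&M_{ua}:\ 24,\ 31\qquad&M_{va}:\ 12\\
M_{ac}:\ 13,\ 31,\ 42&M_{ub}:\ 22,\ 34&M_{vb}:\ 13\\
M_{bc}:\ 11,\ 24,\ 42&M_{uc}:\ 24,\ 33&M_{vu}:\ 14
\end{array}
\]
Let $\phi(v)=1$, so that $\phi(u)\ne4$. If $\phi(u)=2$, the colors available at $a,b,c$ are $\{1,3\}$, $\{1,4\}$ and $\{1,2,3\}$. The only colorings of $abc$ from these sets are $(1,1,2)$ and $(3,4,3)$. If $\phi(u)=3$, the sets are $\{3,4\}$, $\{1,2\}$ and $\{1,2,4\}$, and the only colorings are $(3,2,2)$ and $(4,1,4)$. All four are bad, so $\phi(u)=1$.
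\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{main2}}]
Take four cycles $C_1,\dots,C_4$ of length $N+1$ that share one vertex $o$ and are otherwise disjoint. Orient each cycle. Replace each directed edge by a new copy of $J$, with $v$ as its tail and $u$ as its head. Since $uv$ is an edge of $J$, the resulting graph is planar. Each of its cycles either lies in one copy of $J$ or passes through all vertices of some $C_i$. So every cycle has length at most $8$ or at least $N+1$.

By Lemma~\ref{force} and renaming of colors, each copy of $J$ can be made to force any prescribed color at its head from any prescribed color at its tail. Along $C_i$, let color $i$ at $o$ force color $1$ at the next vertex, and so on around the cycle, and let the last copy force a color other than $i$ at $o$. Then $o$ cannot receive any of the four colors.
\end{proof}

\textbf{Remark:} Theorem~\ref{strong} becomes false if $7$ is replaced by any $k\ge8$. The graph $J-u$ has only seven vertices, and $v$ and $c$ lie on a common face. Keep the matchings that give \eqref{bad}, and let $M_{ab}$ contain $(1,2)$ and $(3,1)$. Pre-color $c$ with $2$, and let this exclude $2$ at $a$ and $3$ at $b$. Let the color of $v$ exclude $4$ at both $a$ and $b$. Then $(a,b,c)$ must be colored $(1,1,2)$ or $(3,2,2)$, and both triples are bad. A proof for $k=8$ would therefore need a different induction hypothesis.

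\end{document}
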